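# Stable sparse recovery in polynomial time from O(k) measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonconvex compressed sensing aims to recover all $k$-sparse vectors in $\mathbb R^N$ stably and efficiently from fewer than the $k\log(N/k)$ measurements that $\ell^1$ minimization needs. We achieve this with specially designed matrices. For $1\le q\le\log(2N/k)$, we give a matrix with $O_\varepsilon(k\log(2N/k)/q)$ rows and a polynomial-time decoder. The decoder is instance optimal and robust to noise, for all signals at once, with constant $\exp(O_\varepsilon(q^{1+\varepsilon}))$. Even an inefficient decoder needs a constant exponential in $q$. We also show that $(2+\varepsilon)k$ measurements suffice, with a constant that depends only on $\varepsilon$ and $N/k$.

## 1. Introduction

Let $\Sigma_k$ be the set of $k$-sparse vectors, and let $\sigma_k(x)_p$ be the $\ell^p$ distance from $x$ to $\Sigma_k$. Logarithms are to base 2.

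Let $A\in\mathbb R^{M\times N}$ have columns of Euclidean norm at most 1. We call a pair $(A,\Delta)$ **$C$-stable at sparsity $k$** if
$$\|\Delta(Ax+e,\zeta)-x\|_2\le C\Big(\frac{\sigma_k(x)_1}{\sqrt k}+\|e\|_2\Big)+\zeta\tag{1}$$
for all $x\in\mathbb R^N$, $e\in\mathbb R^M$ and $\zeta>0$. Here $\zeta$ is a stopping tolerance, and the decoder is not told the noise level. The decoder runs in *polynomial time* if, on input $(y,\zeta)$, it uses a number of real arithmetic operations and comparisons polynomial in $N$ and $\log(2+\|y\|_2/\zeta)$.

Saab and Yılmaz [SY] ask three things of a decoder: exact recovery of sparse vectors, stability, and efficiency. They study $\ell^p$ minimization with $p<1$ to narrow the gap between $\ell^1$ minimization and the intractable $\ell^0$ decoder, which needs only $2k$ measurements. The underlying question is how few measurements are compatible with all three requirements.

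### Previous results

- **Convex and greedy decoders** achieve (1) in polynomial time with $C=O(1)$ and $M=O(k\log(2N/k))$ [CRT, FR]. For $\ell^1$ minimization this order is necessary for every matrix, even without noise [FPRU].

- **$\ell^p$ minimization** recovers sparse vectors from $O(k+pk\log(N/k))$ measurements [CS]. Its stability was studied in [SY], and with this smaller number of measurements in [SL]. The optimization problem is NP-hard in general [GJY].

- **Prony's method**, or Reed–Solomon decoding, is efficient with $M=2k$ (see [AT]), but it is exponentially unstable (see [Moi]). With $O(k)$ consecutive Fourier samples and $N/k$ large, a finite difference of order $2k-1$ forces $C\ge(N/k)^{\Omega(k)}$.

- **Non-uniform guarantees** allow fewer measurements. Spatial coupling reaches $M\approx k$ for random signals with a known distribution [DJM]. For each fixed signal, Price and Woodruff [PW] obtain $C$-approximate $\ell^2/\ell^2$ recovery with $O(k\log^*k\,\log(N/k)/\log C)$ random measurements.

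- **The lower bound** comes from the packing argument of [DIPW, FPRU], recalled in Section 5. Every $C$-stable pair satisfies
$$M\log(3+3C)\ge \tfrac k2\log\tfrac N{4k}.\tag{2}$$

To my knowledge, no polynomial-time decoder with a guarantee for all signals was known to approach (2) as $C$ grows. Nor was one known with $M=O(k)$ and $C$ bounded by any function of $N/k$ alone.

### New results

**Theorem A.** For every $\varepsilon>0$ there is a constant $c_\varepsilon$ with the following property. For all $1\le k\le N$ and $1\le q\le\log(2N/k)$, there is a $C$-stable pair at sparsity $k$, with a polynomial-time decoder, such that
$$M\le c_\varepsilon\,\frac{k\log(2N/k)}{q},\qquad C\le\exp(c_\varepsilon q^{1+\varepsilon}).$$

By (2), the exponent $1+\varepsilon$ cannot be replaced by a number below 1. Three cases are worth listing.

| Measurements | Stability constant |
|---|---|
| $O_\varepsilon(k+pk\log(N/k))$, the count for $\ell^p$ minimization | $\exp(O_\varepsilon(p^{-1-\varepsilon}))$, independent of $k$ and $N$ |
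| $O_\delta(k\log^{\delta}(2N/k))$, for any $0<\delta<1$ | $(N/k)^{o(1)}$ as $N/k\to\infty$ |
| $O_\varepsilon(k)$ | $\exp(O_\varepsilon(\log^{1+\varepsilon}(2N/k)))$ |

**Theorem B.** There is an absolute constant $c$ with the following property. For all $1\le k\le N$ and $0<\varepsilon\le1$, there is a $C$-stable pair at sparsity $k$, with a polynomial-time decoder, such that
$$M\le(2+\varepsilon)k,\qquad C\le\exp\big((2N/(\varepsilon k))^{c}\big).$$

Injectivity on $\Sigma_k$ already requires $M\ge\min(2k,N)$. So when $k/N$ is fixed, efficient and stable recovery of all signals has the same threshold as $\ell^0$ minimization.

The matrices and the decoders' tables are sampled in polynomial time, and with probability at least $0.99$ the sample works for all $x$ and $e$. The polynomial time bounds may depend on $\varepsilon$. In Theorem B and in the last row of the table, $A$ can be taken to have orthonormal rows. Section 5 also derives $(2,p)$ instance optimality and $(2,2)$ instance optimality in probability.

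### The method

We compute moments of $x$ on small blocks and multiply them by rapidly decreasing weights. Call this linear map $W$. It has two properties.

1. If $h$ is sparse, then $Wh$ is very close, in relative terms, to a vector whose support has one of few patterns. Such vectors are easier to compress than general sparse vectors.
2. From a rough estimate of $Wx$, Prony's method on the blocks produces a sparse $\xi$ that explains the estimate.

Applying the first property to $h=x-\xi$ improves the estimate of $Wx$, and we iterate. A one-level version gives Theorem B. A tree version reduces the ratio $N/k=2^n$ to about $2^{O(n/a)}$ and multiplies $\log C$ by about $a$. Repeating this a bounded number of times gives Theorem A.

Several ingredients are borrowed. Weighted tree transforms appear in [IP], structured supports and approximate projections in [BCDH, HIS], and expanders for structured supports in [IR]. The redistribution of coordinates in Section 3 is that of Alon, Edmonds and Luby [AEL]. The local correction in Lemma 8 is in the spirit of expander codes [SS].

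## 2. Tools

From now on, $\|\cdot\|$ without a subscript is the $\ell^1$ norm or the operator norm it induces.

Let $\kappa\ge2$. A matrix $A$ is a **$\kappa$-sketch for $X\subset\mathbb R^N$** if $\|A\|\le\kappa$ and some algorithm does the following. Given $y$ and $\eta>0$ with $\|y-Ax\|\le\eta$ and $x\in X$, it returns $\hat x$ with $\|\hat x-x\|\le\kappa\eta$. Its running time must be polynomial in $N$ and $\log(2+\|y\|/\eta)$.

Sketches have three elementary properties.

- **(S1)** For $x,x'\in X$ we have $\|x-x'\|\le\kappa\|A(x-x')\|$. To see this, decode the midpoint of $Ax$ and $Ax'$.
- **(S2)** If $x$ is only known to lie within distance $E$ of $X$, we can still recover it within $\kappa(\eta+\kappa E)+E\le2\kappa^2(\eta+E)$.
- **(S3)** If $H$ is a $\kappa$-sketch for $X$ and $A'$ is a $\kappa'$-sketch for a set containing $HX$, then $A'H$ is a $\kappa\kappa'$-sketch for $X$.

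**Lemma 1 (refinement).** Let $A$ and $W$ be matrices. Suppose a procedure has the following property for all $x\in\Sigma_k$. Given $y,\hat z$ and $\eta,E>0$ with $\|y-Ax\|\le\eta$ and $\|\hat z-Wx\|\le E$, it returns a vector within $\Lambda\eta+E/2$ of $Wx$. Then, from $y$ and $\eta$ alone, $O(\log(2+\|y\|/\eta))$ calls recover $Wx$ within $3\Lambda\eta$.

*Proof.* Take $y=Ax/2$ and $\hat z=Wx/2$, with any $\eta>\|Ax\|/2$ and $E>\|Wx\|/2$. This input is valid for both $x$ and $0$. Hence $\|Wx\|\le\Lambda\|Ax\|+\|Wx\|/2$, that is, $\|Wx\|\le2\Lambda\|Ax\|$.

On an actual input we may therefore start from $\hat z=0$ and $E=2\Lambda(\|y\|+\eta)$. Each call replaces $E$ by $\Lambda\eta+E/2$. ∎

### Prony's method with error bounds

Let $I\subset\{1,\dots,Q\}$ and $\theta_i=i/Q$. For $m\le|I|$, define the moment map
$$V_mx=\Big(\sum_{i\in I}\theta_i^{\,l}x_i\Big)_{0\le l<m}.$$

**Lemma 2.**

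(a) Any $m$ columns of $V_m$ form an invertible matrix. The absolute values of the entries of its inverse sum to at most $(2Q)^m$.

(b) Suppose we are given $y\in\mathbb R^m$, a set $J\subset I$ of "erasures", and an integer $t\ge0$ with $|J|+2t\le m$. In polynomial time we can compute a vector $\hat x$, supported on $J$ and at most $t$ further coordinates, with $\|\hat x\|\le(2Q)^m\|y\|$. It satisfies
$$\|\hat x-x\|\le(2Q)^{O(m)}\|y-V_mx\|$$
for every $x$ with at most $t$ nonzero entries outside $J$.

*Proof.* Identify polynomials with their coefficient vectors.

(a) The rows of the inverse are Lagrange polynomials, each of norm at most $(2Q)^{m-1}$.

(b) Put $\eta=\|y-V_mx\|$. A polynomial $R$ of degree less than $m$ satisfies
$$\Big|\langle y,R\rangle-\sum_i x_iR(\theta_i)\Big|\le\|R\|\eta.$$
Let $Z(X)=\prod_{i\in J}(X-\theta_i)$. By least squares, find a monic $P$ of degree $t$ that minimizes $\sum_{l<t}\langle y,X^lZP\rangle^2$.

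One competitor has all its roots in $[0,1]$ and vanishes at the nodes of $\operatorname{supp}x\setminus J$. Comparing with it gives $|\langle y,X^lZP\rangle|\le\sqrt t\,2^m\eta$ for $l<t$. Since $\|P\|\ge1$, the $t$-sparse vector $u_i=x_iZ(\theta_i)P(\theta_i)$ satisfies $\|V_tu\|\le(2Q)^{O(m)}\|P\|\eta$. By (a), $\|u\|$ obeys a bound of the same form.

Let $T$ consist of $t$ indices in $I\setminus J$ with the smallest values of $|P(\theta_i)|$. For $i\notin J\cup T$, interpolation on $T\cup\{i\}$ gives $\|P\|\le(2Q)^{t+1}|P(\theta_i)|$. Also $|Z(\theta_i)|\ge Q^{-m}$. Hence $|x_i|\le(2Q)^{O(m)}\eta$ for all such $i$.

Let $\hat x$ be the vector supported on $J\cup T$ whose first $|J|+t$ moments agree with $y$. Part (a) gives both bounds. ∎

### Three standard facts

**(F1)** [BIR; FR, §13.4]. Let $H$ be the adjacency matrix of a bipartite graph of left degree $d$, with columns indexed by the left vertices. Suppose every set $T$ of at most $3k$ left vertices has at least $\frac{15}{16}d|T|$ neighbours. Then $H/d$ is an $O(1)$-sketch for $\Sigma_k$.

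**(F2)** [FR, Chapters 6 and 9]. A random sign matrix $A_2$ with unit columns and $O(t\log(2N/t))$ rows has the following property with high probability. For all $r$ and $e$, iterative hard thresholding recovers $r$ from $A_2r+e$ in polynomial time, with Euclidean error $O(\|r\|_1/\sqrt t+\|e\|_2)+\zeta$.

**(F3)** [Din, §2]. There are efficiently constructible regular multigraphs on every number of vertices, with a fixed degree, whose nontrivial normalized eigenvalues are bounded in absolute value by a constant less than 1.

### Hashing

Let $h_1,\dots,h_d$ be independent uniformly random maps from an index set to $B$ buckets. The *hash matrix* $H$ records the sum of the entries in each of the $dB$ buckets. Define the number of collisions in a set $T$ by $\operatorname{col}(T)=\sum_j(|T|-|h_j(T)|)$. Revealing the $d|T|$ hash values one at a time gives, for every integer $u\ge1$,
$$\Pr[\operatorname{col}(T)\ge u]\le\binom{d|T|}{u}\Big(\frac{|T|}B\Big)^u\le\Big(\frac{ed|T|^2}{uB}\Big)^u.\tag{3}$$

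**Lemma 3.** Let $1\le q\le\log(2N/k)$. There are $d=O(\log(2N/k)/q)$ and $B=O(k2^q)$ such that, with high probability, $H/d$ is an $O(1)$-sketch for $\Sigma_k\subset\mathbb R^N$. For $q=1$ it has $O(k\log(2N/k))$ rows.

*Proof.* Take $u=\lceil\log(2N/k)/q\rceil$, $d=16u$ and $B=\lceil c_1k2^q\rceil$, with $c_1$ large. By (3), the hypothesis of (F1) fails with probability at most
$$\sum_{t=1}^{3k}\Big[\frac{eN}t\Big(\frac{16et}B\Big)^u\Big]^t\le\sum_{t\ge1}\Big(\frac{8e^2}{c_1}\Big)^t.\qquad∎$$

Throughout, "with high probability" means that the failure probability can be made any prescribed constant by multiplying the number of buckets or rows by a constant. Each final construction uses only $O_\varepsilon(1)$ such random objects.

Our algorithms use only linear algebra, sorting, polynomially long loops, and calls to other decoders, nested to depth $O_\varepsilon(1)$. Every intermediate vector has norm at most $2^{\operatorname{poly}(N)}(\|y\|+\eta)$, and every noise bound passed to another decoder is at least $\eta$. So all running times are polynomial.

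## 3. A sketch with $(2+\varepsilon)k$ rows

**Proposition 4.** For $0<\varepsilon\le1$, the set $\Sigma_k\subset\mathbb R^N$ has a $\kappa$-sketch with at most $(2+\varepsilon)k$ rows and $\log\kappa\le(2N/(\varepsilon k))^{O(1)}$.

*Proof.* We may assume $(2+\varepsilon)k<N$, since otherwise the identity works. Put $g=2\lceil c_0N/(\varepsilon k)\rceil$, with $c_0$ a large constant, and $\gamma=1/g$.

Take powers and bipartite double covers of the graphs in (F3). This gives a degree $\ell$ with $g\le\ell\le g^{O(1)}$, and $\ell$-regular bipartite multigraphs of every size whose second normalized singular value is at most $\gamma^2/2$. Put $D=g\ell$.

If $N\le D$, use $V_{2k}$ and Lemma 2. Otherwise pad with zeros so that $D$ divides $N$, which at most doubles $N$.

Let $\lambda\ge2$ be a parameter chosen at the end. In this proof $\Gamma$ denotes quantities bounded by $\exp(g^{O(1)})$ and *independent of $\lambda$*. Its value may change from line to line.

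**The matrix.** Split $x$ into blocks $x_b$ of length $D$. Split $V_Dx_b$ into $g$ consecutive *chunks* $\mu_1(x_b),\dots,\mu_g(x_b)\in\mathbb R^\ell$, and set
$$(Wx)_{b,j}=\lambda^{-j}\mu_j(x_b).$$
Then $\|W\|\le D$ and $\|W^{-1}\|\le\Gamma\lambda^g$.

There are $N/\ell$ chunks. Make them the left vertices of one of the graphs above, and identify the coordinates of each chunk with its edges. Define two matrices.

- $B_1$ applies $V_m$ to the $\ell$ coordinates at each right vertex, where $m=\lceil(2k/N+5\gamma)\ell\rceil$. It has $mN/\ell\le2k+6\gamma N$ rows.
- $B_2$ is the sketch of Lemma 3, with $q=1$, for sparsity $\lfloor\gamma^2N\rfloor$. It has $O(\gamma N)$ rows.

Let $A$ be $B_1W$ stacked on $B_2W$. For $c_0$ large, $A$ has at most $(2+\varepsilon)k$ rows. In particular $m\le\ell$.

We now build the procedure required by Lemma 1. Let $y,\eta,\hat z,E$ be as in that lemma.

**Step 1: fit each block.** Put $\tau=ED/(\gamma N)$. Call a block *good* if the error of $\hat z$ on it is at most $\tau$. At most a fraction $\gamma$ of the blocks are not good.

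Fix a block and write $\hat\mu_j=\lambda^j\hat z_{b,j}$. For $0\le u\le g/2$, apply Lemma 2(b) to $\hat\mu_1,\dots,\hat\mu_{2u}$ to get a $u\ell$-sparse vector $\xi_u$, with $\xi_0=0$. Call $u$ *consistent* if
$$\|\mu_j(\xi_u)-\hat\mu_j\|\le\Gamma_0\,\tau\lambda^{\max(j,2u)}\qquad(1\le j\le g).$$

Let $t=\lceil|\operatorname{supp}x_b|/\ell\rceil$. If the block is good and $t\le g/2$, then $\|\xi_t-x_b\|\le\Gamma\tau\lambda^{2t}$. We fix $\Gamma_0\le\exp(g^{O(1)})$ so that $t$ is consistent in this case.

The algorithm picks the least consistent $u$, or $u=g/2$ if there is none. It declares the first $2u$ chunks of the block *erased*. In a good block we have $u\le t$.

We claim that in a good block, $h=x_b-\xi_u$ satisfies
$$\lambda^{-j}\|\mu_j(h)\|\le\Gamma\tau/\lambda\qquad(t+u<j\le g).\tag{4}$$
If such a $j$ exists, then $u<g/2$, so $u$ is consistent. Since $2u\le t+u$, each of the first $t+u$ chunks of $V_Dh$ has norm at most $\Gamma\tau\lambda^{t+u}$. The vector $h$ is $(t+u)\ell$-sparse, so Lemma 2(a) gives $\|h\|\le\Gamma\tau\lambda^{t+u}$. This proves (4).

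**Step 2: decode the residual.** Assemble the chosen block fits into a vector $\xi$, and put $r=W(x-\xi)$. From $y-A\xi$ we know $B_1r$ and $B_2r$ up to error $\eta$.

For the analysis, give each chunk a weight:

- weight 1 if it is erased;
- weight 0 if it lies in a good block and has $j>t+u$;
- weight 2 otherwise.

By (4), the weight-0 chunks of $r$ have total norm at most $\Gamma E/\lambda$. A good block has total weight at most $2u+2(t-u)=2t$. The values of $t$ sum to at most $k/\ell+N/D$. So the average weight of a chunk is at most $2k/N+4\gamma$.

Give each edge the weight of its chunk. By the singular value bound and Chebyshev's inequality, all but a fraction $\gamma^2$ of the right vertices see average weight at most $2k/N+5\gamma$. At each of these vertices,
$$\#\{\text{erased coordinates}\}+2\,\#\{\text{coordinates of weight }2\}\le m.$$

At every right vertex, apply Lemma 2(b) with the erased set $J$ and with $\lfloor(m-|J|)/2\rfloor$ further coordinates allowed. Output zero if $|J|>m$. Treating the weight-0 coordinates as noise, we obtain an estimate $\hat r$. Outside at most $\gamma^2N$ coordinates, its total error is at most $\Gamma(\eta+E/\lambda)$.

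Now apply (S2) for $B_2$ to the vector $r-\hat r$. This recovers $r$, and hence $Wx=W\xi+r$, within $\Lambda(\eta+E/\lambda)$. Here $\Lambda\le\exp(g^{O(1)})$ is independent of $\lambda$.

Take $\lambda=2\Lambda$, apply Lemma 1, and invert $W$. The result is a $\kappa$-sketch with $\kappa\le\Gamma\Lambda\lambda^g\le\exp(g^{O(1)})$. ∎

## 4. Reducing the ratio $N/k$

**Proposition 5.** Let $k\ge1$ and $2\le a\le n$ be integers. There are integers $k'=O(k)$ and $2\le n'=O(n/a+\log a)$ with the following property. Suppose $\Sigma_{k'}\subset\mathbb R^{k'2^{n'}}$ has a $\kappa'$-sketch with $M$ rows. Then $\Sigma_k\subset\mathbb R^{k2^n}$ has a $\kappa$-sketch with at most $\max(M,2k)$ rows and
$$\log\kappa=O\big(a\log a\,(\log\kappa'+a^2n\log n)\big).$$

Let $s$ be the power of two in $[a^2,2a^2)$. If $k<s$, then $V_{2k}$ proves the proposition, by Lemma 2. So assume $k\ge s$. Put
$$F=2^{\lceil n/a\rceil},\qquad Q=sF^a=2^{O(n)},\qquad G=1+\log s,\qquad K=48k.$$
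Again $\lambda\ge2$ is chosen at the end. In this section $\Gamma$ denotes quantities bounded by $2^{O(a^2n\log n)}$ and independent of $\lambda$. In particular $(2Q)^{O(s)}\le\Gamma$.

### 4.1 The tree transform

Take $\lceil k/s\rceil$ complete $F$-ary trees of depth $a$, and put $s$ coordinates in each leaf. Each tree then has $Q$ coordinates, to which we assign the values $\theta_i=i/Q$. The total number of coordinates lies between $k2^n$ and $k2^{O(n)}$, and we pad the signal with zeros. We identify a node $v$ with the set of coordinates below it, and write $x_v$ for the restriction of $x$ to that set.

For $0\le l<s$, let $\operatorname{gr}(l)$ be the least integer $g\ge0$ with $l<2^g$. The matrix $W$ has a row $(v,l)$ for every node $v$ and every such $l$:
$$(Wx)_{v,l}=\lambda^{-j(v,l)}\sum_{i\in v}\theta_i^{\,l}x_i,\qquad j(v,l)=G\cdot\operatorname{depth}(v)+\operatorname{gr}(l).$$
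We call $j(v,l)$ the *level* of the row. Each column has at most $(a+1)s$ nonzero entries, so $\|W\|\le\Gamma$.

Let $W_v$ consist of the rows at $v$ and its descendants. For $0\le g\le\log s$, the definition of the levels gives:

> **(L)** The first $2^g$ rows at $v$ have level at most $G\cdot\operatorname{depth}(v)+g$. Every other row of $W_v$ has level larger than this.

Partition the rows into *groups*. The rows at each root form one group. For each non-leaf node, the rows at its children form one group. There are at most $k2^{O(n)}$ groups, each of size at most $sF$. Define
$$X=\{z:\ z\text{ has at most }K\text{ nonzero entries, lying in at most }K/a\text{ groups}\}.$$

### 4.2 Transforms of sparse vectors are close to $X$

**Lemma 6.** If $h\in\Sigma_{8k}$, then $Wh$ is within $\Gamma\lambda^{-1}\|Wh\|$ of $X$.

*Proof.* Let $t_v=|\operatorname{supp}h_v|$. Call $v$ *heavy* if $t_v>s$, and *light* otherwise. Leaves are light, and ancestors of heavy nodes are heavy. We choose rows of $Wh$ to keep, and bound the rest.

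*Maximal light nodes.* Let $u$ be a light node that is a root or has a heavy parent. If $t_u=0$, keep nothing. Otherwise let $g$ be least with $2^g\ge t_u$. Keep the first $2^g\le2t_u$ rows at $u$, and discard the other rows of $W_u$.

Put $j=G\cdot\operatorname{depth}(u)+g$. Lemma 2(a) and (L) give $\|h_u\|\le\Gamma\lambda^j\|W_uh\|$. By (L) again, the discarded part has norm at most
$$\Gamma\lambda^{-j-1}\|h_u\|\le\Gamma\lambda^{-1}\|W_uh\|.$$
Over all such $u$, we keep at most $16k$ rows and discard total norm $\delta\le\Gamma\lambda^{-1}\|Wh\|$.

*Heavy nodes that are roots or have a heavy sibling.* Keep all $s$ rows at each. The forest of heavy nodes has at most $8k/s$ leaves. Contracting its unbranched paths shows that there are at most $16k/s$ nodes of this kind. So we keep at most $16k$ more rows.

*Other heavy nodes.* Such a node $v$ is the only heavy child of its parent $w$. Keep $(v,l)$ if $(u,l)$ was kept for some sibling $u$ of $v$. This adds at most $16k$ rows. For every other $l$, additivity of moments gives
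$$(Wh)_{v,l}=\lambda^{-G}(Wh)_{w,l}-\sum_{u\text{ a sibling of }v}(Wh)_{u,l},$$
and all rows in the sum were discarded. Different nodes $v$ of this kind have different parents. So these rows have total norm at most $\lambda^{-G}\|Wh\|+\delta$.

We have kept at most $K$ rows. Each lies at a root or at a child of a heavy node. There are at most $2k/s\le k/a$ roots and at most $a\cdot8k/s\le8k/a$ heavy nodes. So the kept part of $Wh$ belongs to $X$. ∎

### 4.3 Fitting a sparse vector

**Lemma 7.** Suppose we are given $\hat z$ and $E>0$ with $\|\hat z-Wx\|\le E$ for some $x\in\Sigma_k$. Then we can compute, in polynomial time, a vector $\xi\in\Sigma_{7k}$ with $\|W(x-\xi)\|\le\Gamma E$.

*Proof.* Put $\tau=EQ/k$. Call a tree *good* if the error of $\hat z$ on its rows is at most $\tau$. The other trees contain at most $k$ coordinates in total. Write $\hat z_v$ for the part of $\hat z$ on the rows of $W_v$, and now let $t_v=|\operatorname{supp}x_v|$.

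**Candidates.** At each node $v$ we form candidates $\xi_{v,g}$ for $0\le g\le\log s$. Set $\xi_{v,0}=0$. For $g\ge1$, remove the weights from the first $2^g$ entries of $\hat z$ at $v$, which gives estimates of $2^g$ moments. Apply Lemma 2(b) with sparsity $2^{g-1}$. Extend the support of the output to $2^g$ coordinates of $v$. Let $\xi_{v,g}$ be the vector on these coordinates that matches the $2^g$ estimated moments exactly.

Call a candidate *valid* if $\|W_v\xi_{v,g}-\hat z_v\|\le\Gamma_1\tau$. For a suitable $\Gamma_1\le\Gamma$, the following hold.

1. At a leaf, the candidate with $g=\log s$ is valid, because it matches every row.
2. In a good tree, the zero candidate is valid if $t_v=0$.
3. In a good tree, $\xi_{v,g}$ is valid if $g\ge1$ and $t_v\le2^{g-1}$.

For the third statement, put $j=G\cdot\operatorname{depth}(v)+g$. The estimated moments have error at most $\lambda^j\tau$. Both parts of Lemma 2 then give $\|\xi_{v,g}-x_v\|\le\Gamma\lambda^j\tau$. The first $2^g$ rows match exactly, and by (L) the other rows contribute at most $\Gamma\tau$.

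**The support.** Descend from the roots. If a node has a valid candidate, *stop* there and let $\xi_v$ be the valid candidate with least $g$. Otherwise *pass* the node and continue to its children. The stopping nodes partition the coordinates.

Below each passed node that has no passed child, choose one leaf and call it an *anchor*. Every passed node has an anchor below it. Let $T$ be the union of the anchors and the supports of the vectors $\xi_v$.

In a good tree, statements 2 and 3 show that a stopping node has $|\operatorname{supp}\xi_v|\le4t_v$, and that a passed node has $t_v>s/2$. The passed nodes with no passed child are disjoint. So the anchors in good trees contain at most $2k$ coordinates. Adding the other trees gives $|T|\le4k+2k+k=7k$.

**A good fit exists on $T$.** For a stopping node $u$ in any tree, put $f_u=x_u-\xi_u$. Then
$$\|W_uf_u\|\le\epsilon_u:=\Gamma_1\tau+\|\hat z_u-W_ux\|.$$
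There are at most $k2^{O(n)}$ stopping nodes, so $\sum_u\epsilon_u\le\Gamma E$.

If $u$ is a root, put $f'_u=0$. Otherwise its parent $w$ was passed. Let $f'_u$ be the vector supported on an anchor below $w$ that has the same $s$ moments as $f_u$.

Then $W(f_u-f'_u)$ vanishes at $w$ and at all ancestors of $w$. The remaining nonzero rows of $Wf'_u$ lie at no more than $a$ nodes, on the path from $w$ down to the anchor. At each of these nodes the moments are those of $f_u$, and the weights are no larger than the weights at $u$. Hence
$$\|W(f_u-f'_u)\|\le(a+1)\epsilon_u.$$
The vector $x'=\sum_u(\xi_u+f'_u)$ is supported on $T$, and $\|W(x-x')\|\le\Gamma E$.

**Computing a fit.** Let $\xi$ minimize $\|W\xi-\hat z\|_2$ among vectors supported on $T$. This problem splits over the trees, and each tree has at most $2Q$ rows. Therefore
$$\|W\xi-\hat z\|\le\sqrt{2Q}\,\|Wx'-\hat z\|\le\Gamma E.\qquad∎$$

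### 4.4 Hashing $X$ while keeping it sparse

We next map $X$ into a much smaller space. Using only a constant number of hash functions keeps the image $O(k)$-sparse.

**Lemma 8.** The set $X$ has a $\Gamma$-sketch $H$ with $k\,2^{O(n/a+\log a)}$ rows such that $HX\subset\Sigma_{O(k)}$.

*Proof.* **The matrix.** Pad each group with zeros to length $sF$. Then append $2a$ entries, depending linearly on the group, so that the extended group lies in $\ker V_{2a}$. By Lemma 2(a) this is possible, and the encoding has norm at most $\Gamma$.

Write $z$ for the encoding of an element of $X$, $I$ for its index set, and $D=sF+2a$ for the new group length. Then $z$ has at most $3K$ nonzero entries, and $|I|\le K2^{O(n)}$. The matrix $H$ records two things:

- the bucket sums of $z$ under $45$ random hash functions, each with $B=K2^{O(n/a)}D$ buckets;
- the sketch of $z$ from Lemma 3, with $q=1$, for sparsity $\lfloor K/n\rfloor$.

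The second part has $O(K)$ rows and is omitted if $K<n$. The claims about the number of rows and the sparsity of the image follow.

**Expansion.** For $T\subset I$, put
$$\operatorname{cost}(T)=|T|+a\cdot\#\{\text{groups meeting }T\}.$$
The cost is subadditive, and $\operatorname{cost}(\operatorname{supp}z)\le4K$. We claim that, with high probability,
$$\operatorname{col}(T)\le\operatorname{cost}(T)\quad\text{whenever }\operatorname{cost}(T)\le8K.\tag{5}$$
A set of cost $t$ is specified by at most $t/a$ groups, and by at most $t$ of the at most $tD$ coordinates in them. So for $t\le8K$, the number of such sets is at most
$$\Big(\frac{8eaK2^{O(n)}}t\Big)^{t/a}(eD)^t\le\Big(\frac{2^{O(n/a)}DK}t\Big)^t.$$
By (3), each has $t$ or more collisions with probability at most $(45et/B)^t$. With $B$ large enough, summing over $t$ proves (5).

**Decoding.** The decoder works in rounds. It maintains an estimate $\hat z$ and numbers $t,\tau$ with the following invariant:

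> There is a set $S$ with $\operatorname{cost}(S)\le t$ such that $|z_i-\hat z_i|\le\tau$ for all $i\notin S$.

The decoder does not know $S$. Initially $\hat z=0$, $t=4K$ and $\tau=\eta/K$. We show that, while $t>K/n$, one round halves $t$ and multiplies $\tau$ by $2^{O(an)}$.

Put $r=z-\hat z$, and let $r_S$ be its restriction to $S$. Subtract the bucket sums of $\hat z$ from the data. What remains is the bucket sums of $r_S$, with total error at most $\eta+45\tau|I|\le K2^{O(n)}\tau$. So for a suitable $\tau'=2^{O(n)}\tau$, at most $t$ buckets have error greater than $\tau'$. Call these buckets *noisy*.

For each $i\in I$, let $w_i$ be the median of its 45 residual buckets. Call $i$ *bad* if $|w_i-(r_S)_i|>\tau'$. At least 23 buckets of a bad index are noisy or contain another element of $S$. Call a group *crowded* if it has more than $a$ bad indices. Let $U$ be the set of bad indices in crowded groups.

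We claim that $|U|\le t/6$. Suppose not. Since $t\le4K$ and $a\le K$, we can choose $U'\subset U$ with $t/6<|U'|\le2K$ that has at least $a$ elements in every group it meets. Then $\operatorname{cost}(U'\cup S)\le2|U'|+t\le8K$.

Count pairs consisting of an element of $U'$ and one of its buckets. At most $2\operatorname{col}(U'\cup S)$ pairs have a bucket shared with another element of $U'\cup S$. At most $t$ of the remaining pairs have a noisy bucket. By (5),
$$23|U'|\le2(2|U'|+t)+t.$$
Thus $|U'|\le3t/19<t/6$, a contradiction.

Put $\tilde z=\hat z+w$. Its error is at most $\tau+\tau'$ at every index that is not bad. On each group $V_{2a}\tilde z=V_{2a}(\tilde z-z)$, so we know $2a$ moments of the error. Apply Lemma 2(b) to them with sparsity $a$, and subtract the output from $\tilde z$. The result is the new estimate.

In a group that is not crowded, the error was $a$-sparse apart from entries of size at most $\tau+\tau'$. So all its new errors are at most $(2D)^{O(a)}(\tau+\tau')\le2^{O(an)}\tau$. In a crowded group, the correction changes at most $a$ coordinates. There are at most $|U|/a$ crowded groups. So the new exceptional set has at most $2|U|$ elements, and its cost is at most $3|U|\le t/2$. This completes the round.

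After $O(\log n)$ rounds we have $t\le K/n$ and $\tau|I|\le\Gamma\eta$. So $z-\hat z$ is within $\Gamma\eta$ of $\Sigma_{\lfloor K/n\rfloor}$. If $K<n$, we are done. Otherwise the second part of $H$ and (S2) recover $z$ within $\Gamma\eta$. ∎

### 4.5 Proof of Proposition 5

By Lemma 8, we can choose $k'=O(k)$ and $n'=O(n/a+\log a)$ so that, after padding, $HX\subset\Sigma_{k'}\subset\mathbb R^{k'2^{n'}}$. Let $A'$ be the given sketch, and set
$$A=A'HW.$$
By (S3), $A'H$ is a $\Gamma\kappa'$-sketch for $X$. It does not depend on $\lambda$.

Suppose we are given $y,\eta,\hat z,E$ as in Lemma 1. Compute $\xi$ by Lemma 7. Then $h=x-\xi$ is $8k$-sparse and $\|Wh\|\le\Gamma E$. By Lemma 6, $Wh$ is within $\Gamma E/\lambda$ of $X$.

Apply (S2) to the data $y-A\xi$. This recovers $Wh$, and hence $Wx$, within $\Lambda(\eta+E/\lambda)$, where $\Lambda=\Gamma\kappa'^2$. Take $\lambda=2\Lambda$. Lemma 1 then recovers $Wx$ within $3\Lambda\eta$.

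Finally, read $x$ off the rows at the leaves, using Lemma 2(a). All levels are below $(a+1)G$, so $\kappa\le\Gamma\Lambda\lambda^{(a+1)G}$. Since $G=O(\log a)$, this is the stated bound. ∎

### 4.6 Iterating the reduction

**Proposition 9.** For every $\beta>1$ there is a constant $c$ with the following property. For all $k\ge1$ and $n\ge2$, the set $\Sigma_k\subset\mathbb R^{k2^n}$ has a $\kappa$-sketch with at most $ck$ rows and $\log\kappa\le cn^\beta$.

*Proof.* Call $\beta>1$ *attainable* if the conclusion holds for it.

First apply Proposition 5 with $a=n$, so that $n'=O(\log n)$. Proposition 4 supplies an inner sketch with $3k'$ rows and $\log\kappa'\le2^{O(n')}=n^{O(1)}$. So some exponent is attainable.

Now let $\beta$ be attainable. Put $\alpha=(\beta-1)/(\beta+2)$, and apply Proposition 5 with $a=\lceil n^\alpha\rceil$. Then $n'=O_\beta(n^{1-\alpha})$. We obtain a sketch with $O_\beta(k)$ rows and
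$$\log\kappa=O_\beta(\log^2n)\,\big(n^{\alpha+(1-\alpha)\beta}+n^{1+3\alpha}\big).$$
Both exponents equal $1+3(\beta-1)/(\beta+2)$, so every larger exponent is attainable.

The infimum $\beta_*$ of the attainable exponents therefore satisfies
$$\beta_*-1\le\frac{3(\beta_*-1)}{\beta_*+2}.$$
This forces $\beta_*=1$. Any fixed exponent above 1 is reached after a number of reductions that does not depend on $k$ or $n$. ∎

## 5. Proofs of the theorems

### Theorem A

**The sketch.** Let $H,d,B$ be as in Lemma 3. Then $H/d$ maps $\Sigma_k$ into $\Sigma_{kd}\subset\mathbb R^{dB}$, and $B/k=O(2^q)$. Proposition 9 gives a sketch $A'$ for $\Sigma_{kd}$ with $O_\varepsilon(kd)$ rows. By (S3), $A_0=A'H/d$ is a $\kappa$-sketch for $\Sigma_k$, where we may take $\kappa\ge\|A'\|$ and
$$\log\kappa=O_\varepsilon(q^{1+\varepsilon}).$$

**Normalization.** Let the rows of $U$ be an orthonormal basis of the row space of $A'$. Put $A_1=UH/\sqrt d$. Its columns have Euclidean norm at most 1.

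Let $x^\circ$ be a best $k$-term approximation to $x$. From $y_1=A_1x+e_1$ we compute $y_0=A'U^{\mathsf T}y_1/\sqrt d$. Since $A'U^{\mathsf T}U=A'$,
$$\nu:=\|y_0-A_0x^\circ\|\le\kappa\big(\sigma_k(x)_1+\sqrt B\,\|e_1\|_2\big).$$

**Unknown noise level.** Fix a tolerance $\zeta'>0$. Run the decoder of $A_0$ with $\eta=\|y_0\|,\|y_0\|/2,\dots$, down to the first value below $\zeta'$. Abort any run that exceeds its time bound. Truncate each output to its $k$ largest entries. Among these candidates and the zero vector, let $\tilde x$ minimize the residual $\|y_0-A_0\tilde x\|$.

If $\nu\ge\|y_0\|$, the zero vector has residual at most $\nu$. Otherwise some run has $\nu\le\eta\le2\nu+\zeta'$, and its candidate has residual at most $\nu+2\kappa^2\eta$. In both cases (S1) gives $\|\tilde x-x^\circ\|=O(\kappa^3)(\nu+\zeta')$. Hence
$$\|x-\tilde x\|_1=O(\kappa^4)\big(\sigma_k(x)_1+\sqrt B\,\|e_1\|_2+\zeta'\big).\tag{6}$$

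**Euclidean error.** Put $t=\lfloor k/q\rfloor$. If $t\ge1$, take $A_2$ from (F2). It has $O(k\log(2N/k)/q)$ rows. Let $A$ be $A_1$ stacked on $A_2$, divided by $\sqrt2$.

From the data we know $A_2(x-\tilde x)$ up to the measurement noise. So (F2) recovers $x-\tilde x$, and hence $x$, with Euclidean error
$$O\big(\|x-\tilde x\|_1/\sqrt t+\|e\|_2\big)+\zeta/2.$$
If $t=0$, omit $A_2$, output $\tilde x$, and use $\|x-\tilde x\|_2\le\|x-\tilde x\|_1$.

We have $\max(t,1)\ge k/(2q)$ and $B=O(k2^q)$. So (6) gives (1) with $C=O(\kappa^4\sqrt{q2^q})$, provided $\zeta'$ is a small constant times $\zeta/C$. ∎

### Theorem B

Repeat the preceding proof with $H$ the identity, $d=1$ and $B=N$. Take $A'$ from Proposition 4, with $\varepsilon/2$ in place of $\varepsilon$.

In the last step take $t=\lfloor\gamma^2N\rfloor$, where $\gamma$ is a small constant times $\varepsilon k/N$. Then $A_2$ has $O(\gamma N)\le\varepsilon k/2$ rows, and $\max(t,1)\ge\gamma^2N/2$. So (1) holds with $C=O(\kappa^4/\gamma)$. ∎

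### Consequences

**Orthonormal rows.** Let $(A,\Delta)$ be $C$-stable, and let the rows of $U$ be an orthonormal basis of the row space of $A$. From $Ux+e$ we can compute $A(x+U^{\mathsf T}e)$. Since $\|U^{\mathsf T}e\|_1\le\sqrt N\|e\|_2$, the matrix $U$ is stable with constant $C\sqrt{N/k}+1$. This loss is absorbed by the bounds in Theorem B, and in Theorem A with $q=\log(2N/k)$.

**$(2,p)$ instance optimality.** For $0<p\le1$, we have the standard inequality $\sigma_{2k}(x)_1\le k^{1-1/p}\sigma_k(x)_p$. So a pair that is $C$-stable at sparsity $2k$ satisfies, for all such $p$ at once,
$$\|\Delta(Ax+e,\zeta)-x\|_2\le C\Big(\frac{\sigma_k(x)_p}{k^{1/p-1/2}}+\|e\|_2\Big)+\zeta.$$
This is the form of the uniform guarantee in [SY].

**$(2,2)$ instance optimality in probability.** Multiply the columns of $A$ by independent random signs. For fixed $x$, we then have $\mathbb E\|A(x-x^\circ)\|_2^2\le\sigma_k(x)_2^2$. Apply (1) to $x^\circ$, treating $A(x-x^\circ)$ as noise. By Markov's inequality, with probability at least $1-\delta$ the error is at most
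$$(1+C\delta^{-1/2})\,\sigma_k(x)_2+C\|e\|_2+\zeta.$$

### The lower bound (2)

This is the argument of [DIPW, FPRU], adapted to (1). By [FPRU, Lemma 2.3], there are at least $(N/4k)^{k/2}$ vectors in $\Sigma_k$ of $\ell^1$ norm 1 whose pairwise $\ell^1$ distances exceed 1.

Put $\rho=1/(2+3C)$. Suppose two of these vectors satisfy $A(x+u)=A(x'+u')$ with $\|u\|,\|u'\|\le\rho$. Then (1), with $\zeta\to0$, gives $\|x+u-x'-u'\|_2\le2C\rho/\sqrt k$. Restricting to the union of the supports of $x$ and $x'$ gives $\|x-x'\|\le(2+2\sqrt2\,C)\rho\le1$, a contradiction.

Let $\mathcal B$ be the unit ball of $\ell^1$. We have shown that the sets $Ax+\rho A\mathcal B$ are disjoint, and they all lie in $(1+\rho)A\mathcal B$. Comparing volumes in the range of $A$ gives $(N/4k)^{k/2}\le(3+3C)^M$. ∎

## 6. Scope and open questions

The results depend on the freedom to design $A$. They do not show that $\ell^p$ minimization is tractable, and they do not beat $\ell^1$ minimization on Gaussian matrices, a question discussed in [KXAH]. The constants are far too large for practical use.

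Two quantitative questions remain. Can $q^{1+\varepsilon}$ in Theorem A be replaced by $q$? Can $(2+\varepsilon)k$ measurements be combined with a stability constant that is polynomial, or quasi-polynomial, in $N/k$?

## References

- [AEL] N. Alon, J. Edmonds, M. Luby, *Linear time erasure codes with nearly optimal recovery*, FOCS 1995.
- [AT] M. Akçakaya, V. Tarokh, *A frame construction and a universal distortion bound for sparse representations*, IEEE Trans. Signal Process. 56 (2008).
- [BCDH] R. Baraniuk, V. Cevher, M. Duarte, C. Hegde, *Model-based compressive sensing*, IEEE Trans. Inform. Theory 56 (2010).
- [BIR] R. Berinde, P. Indyk, M. Ružić, *Practical near-optimal sparse recovery in the L1 norm*, Allerton 2008.
- [CRT] E. Candès, J. Romberg, T. Tao, *Stable signal recovery from incomplete and inaccurate measurements*, Comm. Pure Appl. Math. 59 (2006).
- [CS] R. Chartrand, V. Staneva, *Restricted isometry properties and nonconvex compressive sensing*, Inverse Problems 24 (2008).
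- [Din] I. Dinur, *The PCP theorem by gap amplification*, J. ACM 54 (2007).
- [DIPW] K. Do Ba, P. Indyk, E. Price, D. Woodruff, *Lower bounds for sparse recovery*, SODA 2010; arXiv:1106.0365.
- [DJM] D. Donoho, A. Javanmard, A. Montanari, *Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing*, IEEE Trans. Inform. Theory 59 (2013).
- [FPRU] S. Foucart, A. Pajor, H. Rauhut, T. Ullrich, *The Gelfand widths of $\ell_p$-balls for $0<p\le1$*, J. Complexity 26 (2010); arXiv:1002.0672.
- [FR] S. Foucart, H. Rauhut, *A Mathematical Introduction to Compressive Sensing*, Birkhäuser, 2013.
- [GJY] D. Ge, X. Jiang, Y. Ye, *A note on the complexity of $L_p$ minimization*, Math. Program. 129 (2011).
- [HIS] C. Hegde, P. Indyk, L. Schmidt, *Approximation algorithms for model-based compressive sensing*, IEEE Trans. Inform. Theory 61 (2015).
- [IP] P. Indyk, E. Price, *K-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance*, STOC 2011.
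- [IR] P. Indyk, I. Razenshteyn, *On model-based RIP-1 matrices*, ICALP 2013.
- [KXAH] M. A. Khajehnejad, W. Xu, A. S. Avestimehr, B. Hassibi, *Improving the thresholds of sparse recovery: an analysis of a two-step reweighted basis pursuit algorithm*, arXiv:1111.1396.
- [Moi] A. Moitra, *Super-resolution, extremal functions and the condition number of Vandermonde matrices*, STOC 2015.
- [PW] E. Price, D. Woodruff, *Applications of the Shannon–Hartley theorem to data streams and sparse recovery*, ISIT 2012.
- [SL] Y. Shen, S. Li, *Restricted $p$-isometry property and its application for nonconvex compressive sensing*, arXiv:1007.4396.
- [SS] M. Sipser, D. Spielman, *Expander codes*, IEEE Trans. Inform. Theory 42 (1996).
- [SY] R. Saab, Ö. Yılmaz, *Sparse recovery by non-convex optimization – instance optimality*, arXiv:0809.0745.
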